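# Convergence of Random Priority to Probabilistic Serial in Markets with Many Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two mechanisms for assigning indivisible objects without money: random priority (RP) and probabilistic serial (PS). Che and Kojima (2010) proved that they coincide in the limit when the set of object types is fixed and the quotas grow. We determine when, and how fast, they agree if the number of types also grows, with no assumption on preferences. We treat RP as a sampled market whose limit market is PS. Consider $n$ agents and $m$ object types, each with at least $q$ copies. The largest gap in expected utility that an agent can face is of order $\min\{1,\sqrt{\log m/q}\}$. The gap of the average agent is of order $\sqrt{\log q/q}$, however many types there are. Without any condition on quotas, the average gap is of order $(m/n)^{1/3}$. All three worst-case rates are tight up to constants. It follows that RP is asymptotically ordinally efficient whenever $q\to\infty$ or $m=o(n)$.

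## 1. Introduction

Many scarce resources are assigned by lottery. Under *random priority*, agents are ordered uniformly at random, and each takes her favorite remaining object (Abdulkadiroğlu and Sönmez 1998). RP is strategyproof, but all agents may prefer another lottery to the one it produces. Under *probabilistic serial*, agents consume probability shares of their favorite remaining objects at equal speed (Bogomolnaia and Moulin 2001). PS is ordinally efficient and envy-free, but it can be manipulated.

Che and Kojima (2010) showed that this conflict disappears in large markets: the two mechanisms have the same limit as quotas grow. Their theorem keeps the set of object types fixed and gives no rate. In many applications, however, the number of types is as large as the quotas.

**Example 1 (School choice).** A large district has hundreds of programs, each with tens or hundreds of seats. Growth in the district typically adds programs rather than seats per program.

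**Example 2 (Housing).** A housing office offers a few room types with many copies and several types with only one. The market is large, but its smallest quota is one.

This raises the following question, which to our knowledge has remained open. *Under what conditions on the number of types and the quotas do RP and PS agree at every preference profile, and at what rate?* We answer it up to constant factors.

### 1.1 Contributions

The *gap* of an agent is the largest difference between her expected utilities under RP and PS, over all utilities in $[0,1]$ consistent with her ranking. Table 1 summarizes the results.

| Markets | Quantity | Worst case | Theorems |
|---|---|---|---|
| $m$ types, quotas at least $q$ | largest gap | $\Theta(\min\{1,\sqrt{\log m/q}\})$ | 2, 3 |
| quotas at least $q$, any $m$ | average gap | $\Theta(\sqrt{\log q/q})$ | 4, 5 |
| $m\le\beta n$, any quotas | average gap | $\Theta(\beta^{1/3})$ | 4, 5 |

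**Table 1.** Distance between RP and PS. The first lower bound is for $m$ above an absolute constant.

*Convergence for every agent.* We compare the two mechanisms multiplicatively, with explicit constants, in every finite market. Equivalence for all agents holds when $q/\log m\to\infty$, and this condition is sharp.

*Convergence for the average agent.* Either $q\to\infty$ or $m=o(n)$ suffices on its own. Both rates are slower than the square-root rate that a central limit theorem would suggest. Our lower bound shows why: one sampling error can be passed through the market, affecting many agents in turn.

*Efficiency and fairness of RP.* We bound the gain from any ordinal improvement on RP, and the envy under RP.

### 1.2 Overview and Motivation of the Limit Market Approach

Our starting point is the method that Liao and Kroer (2024) developed for Fisher markets and paced auctions. They view a finite market as a random sample from a limit market. One vector of multipliers describes each equilibrium, and it solves a sample-average problem in the finite market and an expected problem in the limit. The distance between the two markets is then an estimation error, which strong convexity controls.

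Here the sample consists of the agents' lottery numbers, and the multipliers are *cutoffs*, the times at which objects run out. RP clears the sampled demand, and PS clears its expectation. Demand has an asymmetric Jacobian, so it is not the gradient of a convex objective. We use two other facts. Expected demand is scale invariant, so rescaling the PS cutoffs creates the same relative slack at every object. Also, excess demand bounds the total squared error of the cutoffs that agents face (Lemma 3), which plays the role of strong convexity. We therefore need to control sampling error at only two deterministic points.

### 1.3 Related Works

**Large assignment markets.** The closest work is Che and Kojima (2010), and the description of RP through lottery numbers and random cutoffs is theirs. Kojima and Manea (2010) show that incentives to manipulate PS vanish with large quotas. Liu and Pycia (2016) extend the equivalence to a broad class of mechanisms. Manea (2009) shows that RP is rarely *exactly* efficient when there are many types, whereas we bound the size of the loss. Che and Tercieux (2018) allow many objects but draw preferences at random. We know of no earlier bound on the gap that holds at every profile and is logarithmic in $m$, or free of $m$.

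**Statistics of cutoffs.** Azevedo and Leshno (2016) prove that cutoffs of stable matchings converge to those of a continuum market. Abdulkadiroğlu et al. (2017) and Agarwal and Somaini (2018) use such limits for inference. These results fix the number of schools.

**Prices from samples.** In markets with money, Hsu et al. (2016) show that sampled Walrasian prices generalize when supplies are roughly linear in $m$. Teng and Wang (2026) learn static prices from roughly linearly many samples. Faw, Singla and Wang (2026) obtain near-optimal online allocation from samples with supplies logarithmic in $m$. These papers design algorithms for welfare, while we compare two given mechanisms agent by agent.

**Techniques.** Lemmas 3 and 4 use a style of argument that is standard for demand systems with substitutes (see Berry, Gandhi and Haile 2013). The construction for Theorem 5 borrows the principle of countercurrent heat exchange: many small averaging steps can move heat between bodies almost without loss (Mishchenko and Pshenichka 2017).

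### 1.4 Notations

We write $x_+=\max\{x,0\}$, and a maximum over the empty set is $0$. Inequalities and minima of vectors are coordinatewise. Agents are indexed by $i$ and objects by $j$ and $l$. The symbol $o_p(1)$ denotes a term that tends to zero in probability.

## 2. Probabilistic Serial and Random Priority

There are $n$ agents and $m$ object types. Type $j$ has an integer quota $q_j\ge1$, and $q=\min_j q_j$. Each agent wants at most one object and has a strictly ordered *list* of acceptable objects. She may also take the outside option $\varnothing$. A *prefix* is an initial segment of her list.

For cutoffs $c\in[0,1]^m$ and $u\in(0,1)$, let $\chi_i(u,c)$ be the first object $j$ on the list of $i$ with $u\le c_j$. If there is none, it is $\varnothing$. Let $U_1,\dots,U_n$ be independent uniform variables on $(0,1)$. The *sampled demand* and, for deterministic $c$, the *expected demand* are

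$$N_j(c)=\sum_i \mathbf 1\{\chi_i(U_i,c)=j\},\qquad D_j(c)=\mathbb E N_j(c)=\sum_{i\text{ lists }j}\Big(c_j-\max_{l\succ_i j}c_l\Big)_+ .$$

### 2.1 Probabilistic Serial (PS)

**Definition 1 (Limit market).** During the time interval $[0,1]$, every agent consumes her best unexhausted acceptable object at unit speed. The probability $\mathsf{PS}_{ij}$ is the amount of $j$ that $i$ consumes. The cutoff $t_j>0$ is the time at which $j$ is exhausted, or $1$ if it never is.

At almost every time $u$, agent $i$ consumes $\chi_i(u,t)$. Writing $y_j=D_j(t)$, we have

$$y_j\le q_j,\quad\text{with equality if }t_j<1,\qquad \sum_j y_j\le n. \tag{1}$$

### 2.2 Random Priority (RP)

**Definition 2 (Sampled market).** Agents choose in increasing order of $U_i$, each taking her best remaining acceptable object. The probability that $i$ receives $j$ is $\mathsf{RP}_{ij}$. The cutoff $T_j$ is the lottery number of the agent who takes the last copy of $j$, or $1$ if a copy is left over.

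Agent $i$ receives $\chi_i(U_i,T)$, so

$$N_j(T)\le q_j,\quad\text{with equality if }T_j<1. \tag{2}$$

Let $T^{-i}$ be the cutoffs when $i$ is removed and all other lottery numbers are kept. This vector is independent of $U_i$.

### 2.3 The Gap Between the Mechanisms

Write $\mathsf{RP}_i(A)=\sum_{j\in A}\mathsf{RP}_{ij}$, and similarly for other assignments. The gap of agent $i$ and the average gap are

$$\Delta_i=\max_{A\text{ prefix of }i}\,|\mathsf{RP}_i(A)-\mathsf{PS}_i(A)|,\qquad \bar\Delta=\frac1n\sum_i\Delta_i .$$

A utility function with values in $[0,1]$ that is nonincreasing along the list, and zero at $\varnothing$, is a convex combination of indicators of prefixes. So $\Delta_i$ is the utility gap of Section 1.1. Moreover, $|\mathsf{RP}_{ij}-\mathsf{PS}_{ij}|\le2\Delta_i$ for every $j$.

**Lemma 1 (Cutoff representation).** For every agent $i$, prefix $A$ of her list, and object $j$,

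$$\mathsf{PS}_i(A)=\max_{l\in A}t_l,\qquad \mathsf{RP}_i(A)=\mathbb E\max_{l\in A}T^{-i}_l,\qquad (U_i-T_j)_+=(U_i-T_j^{-i})_+ .$$

**Lemma 2 (Scale invariance).** If $0<\theta\le1$, then $D_j(\theta t)=\theta y_j$ for all $j$. If $\theta>1$ and $c=\min\{\theta t,1\}$, then $D_j(c)=\theta q_j$ for all $j$ with $c_j<1$.

Proofs in Appendix A.1.

## 3. Statistical Results for Every Agent

### 3.1 Basic Convergence Properties

We first show that the cutoffs of one lottery estimate all limit cutoffs at once, with small relative error.

**Theorem 1 (Concentration of cutoffs).** For every $z>0$, each of the inequalities

$$T\ge(1-\sqrt{2z})\,t,\qquad T\le(1+\sqrt{2z}+z)\,t$$

holds with probability at least $1-me^{-qz}$. The same is true with $T^{-i}$ in place of $T$, for any $i$. Proof in Appendix B.1.

**Theorem 2 (Equivalence for every agent).** Let $\lambda=(1+\ln m)/q$. For every agent $i$ and every prefix $A$ of her list,

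$$(1-\sqrt{2\lambda})\,\mathsf{PS}_i(A)\ \le\ \mathsf{RP}_i(A)\ \le\ (1+\sqrt{2\lambda}+\lambda)\,\mathsf{PS}_i(A).$$

In particular, $\max_i\Delta_i\le\sqrt{2\lambda}+\lambda$. Proof in Appendix B.2.

For fixed $m$, this recovers the equivalence of Che and Kojima at rate $q^{-1/2}$, uniformly over profiles. It continues to apply when $m$ is as large as $e^{o(q)}$. Since the bound is multiplicative, it is also informative for agents with little chance of being assigned.

### 3.2 Optimality of the Rate

**Theorem 3 (Lower bound for one agent).** There are absolute constants $m_0$ and $c_0>0$ with the following property. For all $m\ge m_0$ and $q\ge1$, some market with $m$ types, each of quota $q$, has

$$\max_i\Delta_i\ge c_0\min\{1,\sqrt{\ln m/q}\}.$$

Proof in Appendix B.3.

The gap in this market is a difference in the probability of remaining unassigned. So entrywise convergence of the assignments, outside option included, also requires $q/\log m\to\infty$.

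## 4. Statistical Results for the Average Agent

### 4.1 Basic Convergence Properties

When $m$ is very large, some cutoffs can be far from their limits. The next inequality bounds their total effect. It holds for every realization of the lottery numbers.

**Lemma 3 (Excess demand bounds total lateness).** For all $c,c'\in[0,1]^m$, with the convention $c'_\varnothing=1$,

$$\sum_i\big(U_i-c'_{\chi_i(U_i,c)}\big)_+\ \le\sum_{j:\,c'_j<c_j}\big(N_j(c)-N_j(c')\big)_+ .$$

Proof in Appendix A.1.

The $i$-th term on the left measures how late agent $i$ is, under $c'$, for the object she would choose under $c$. Averaging over $U_i$ turns this term into a squared error.

Let $\rho=\frac1n\sum_j y_j/q_j$. By (1), $\rho\le\min\{m/n,\,1/q\}$.

**Theorem 4 (Equivalence for the average agent).** In every market,

$$\bar\Delta\le 3\rho^{1/3}\le3\,(m/n)^{1/3}\qquad\text{and}\qquad \bar\Delta\le\frac{2(1+\sqrt{\ln q})}{\sqrt q}.$$

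Proof in Appendix C.1.

The first bound allows some quotas to equal one, as in Example 2. The second does not involve $m$ or $n$.

### 4.2 Optimality of the Rates

**Theorem 5 (Lower bounds for the average agent).** There is an absolute constant $c_1>0$ such that:

1. For every $q\ge2$, there are arbitrarily large markets with all quotas at least $q$ and $\bar\Delta\ge c_1\sqrt{\ln q/q}$.
2. For every $\beta\in(0,1]$, there are arbitrarily large markets with $m\le\beta n$ and $\bar\Delta\ge c_1\beta^{1/3}$.

Proof in Appendix C.2.

Both parts come from one construction. A small group of flexible agents collects the copies that happen to survive past their PS cutoffs. This group therefore moves down its lists later under RP than under PS. When two groups share an object, they leave it at the same time, so their delays are averaged. We schedule the shared objects so that the delay travels through the population like a wave and loses little height. Each agent it passes has a large gap at one prefix.

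### 4.3 Application: Efficiency and Fairness of Random Priority

A *random assignment* is a nonnegative matrix $X$ with row sums at most $1$ and column sums at most $q_j$. It *dominates* RP if $X_i(A)\ge\mathsf{RP}_i(A)$ for every agent $i$ and every prefix $A$ of her list.

**Corollary 1.**

1. If $X$ dominates RP, then
$$\frac1n\sum_i\max_{A\text{ prefix of }i}\big(X_i(A)-\mathsf{RP}_i(A)\big)\le\bar\Delta+\sqrt{2\bar\Delta}.$$
2. If $\lambda<1/2$, then for all agents $i,i'$ and every prefix $A$ of the list of $i$,
$$\mathsf{RP}_{i'}(A)\le\frac{1+\sqrt{2\lambda}+\lambda}{1-\sqrt{2\lambda}}\ \mathsf{RP}_i(A).$$

Proof in Appendix C.3.

By Theorem 4, the average gain from any ordinal improvement on RP vanishes if $q\to\infty$ or $m=o(n)$. Envy vanishes for every agent if $q/\log m\to\infty$.

## 5. Conclusion

Viewing RP as a sample from PS yields the worst-case distance between the mechanisms, up to constants, in three regimes. Agreement for every agent needs quotas that outgrow $\log m$. Agreement on average needs only large quotas, or many agents per object type.

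Several questions remain. Our gap measures expected utility, and we do not bound the total variation distance between lotteries independently of $m$. We do not know whether the square root in Corollary 1 is necessary. Finally, school priorities break the scale invariance in Lemma 2, and demand for complementary bundles breaks Lemma 3, so those settings need other arguments.

## Appendix A. Technical Lemmas

Throughout, we ignore the null event that two lottery numbers coincide.

### A.1 Properties of Cutoffs

*Proof of Lemma 1.* Under PS, agent $i$ consumes from the prefix $A$ exactly until all of $A$ is exhausted. This gives the first identity.

Under RP, the runs with and without $i$ agree before her turn. So $j$ is available to her if and only if $U_i<T^{-i}_j$. She therefore receives an object in $A$ if and only if $U_i<\max_{l\in A}T_l^{-i}$, and independence gives the second identity.

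If one of $T_j$ and $T_j^{-i}$ is below $U_i$, then it is determined before her turn, and the two are equal. Otherwise both sides of the third identity are zero. ∎

*Proof of Lemma 2.* Each term of $D_j$ is homogeneous of degree one, which gives the first claim. For the second, $c_j<1$ means $\theta t_j<1$. Hence $t_j<1$, and $y_j=q_j$ by (1). For every $x\ge0$ we have $(\theta t_j-\min\{\theta x,1\})_+=\theta(t_j-x)_+$, because both sides vanish if $\theta x\ge1$. Take $x=\max_{l\succ_i j}t_l$ and sum over $i$. ∎

*Proof of Lemma 3.* Fix $s\in(0,1)$ and let $J=\{j:c'_j<\min\{c_j,s\}\}$. Let $S$ and $S'$ be the sets of agents whose choices lie in $J$ under $c$ and under $c'$, respectively.

Suppose $i\in S'$ chooses $j$ under $c'$. Then $U_i\le c'_j<\min\{c_j,s\}$, so $j$ is also available to her under $c$. If she chooses a better object $l$ under $c$, then $c'_l<U_i\le c_l$ and $U_i<s$, so $l\in J$. Hence $S'\subseteq S$, and all agents in $S'$ have $U_i<s$.

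Now suppose agent $i$ chooses $j$ under $c$, and $c'_j<s<U_i$. Then $j\ne\varnothing$ and $U_i\le c_j$, so $j\in J$ and $i\in S\setminus S'$. The number of such agents is at most

$$|S|-|S'|=\sum_{j\in J}\big(N_j(c)-N_j(c')\big)\le\sum_{j:\,c'_j<c_j}\big(N_j(c)-N_j(c')\big)_+ .$$

Integrate over $s\in(0,1)$. ∎

**Lemma 4 (Comparison).** Let $c\in[0,1]^m$.

1. If $N_j(c)<q_j$ for all $j$, then $T\ge c$.
2. If $N_j(c)\ge q_j$ for all $j$ with $c_j<1$, then $T\le c$.

*Proof.* For part 1, suppose not. Among the objects with $T_j<c_j$, take $j$ with the smallest $T_j$. It is exhausted, so $q_j$ agents receive it. Each of them has $U_i\le T_j<c_j$. Every object $l$ that she prefers has $T_l<U_i\le T_j$, so $c_l\le T_l<U_i$ by minimality. She therefore chooses $j$ under $c$. Thus $N_j(c)\ge q_j$, a contradiction.

For part 2, suppose not. Among the objects with $c_j<T_j$, take $j$ with the smallest $c_j$. Then $c_j<1$, so at least $q_j$ agents choose $j$ under $c$. Each of them has $U_i\le c_j<T_j$. Every object $l$ that she prefers has $c_l<U_i\le c_j$, so $T_l\le c_l<U_i$ by minimality. She therefore receives $j$ under RP. Thus $T_j\le c_j$, a contradiction. ∎

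### A.2 Tail Bounds

Let $\varphi(\theta)=\theta-1-\ln\theta$. For $\varepsilon\in(0,1)$ and $x>0$,

$$\varphi(1-\varepsilon)\ge\frac{\varepsilon^2}2,\qquad \varphi(1+\varepsilon)\ge\frac{\varepsilon^2}4,\qquad \varphi\Big(1+x+\frac{x^2}2\Big)\ge\frac{x^2}2. \tag{3}$$

The first two follow by integrating $\varphi'(\theta)=1-1/\theta$. The third follows from $1+x+x^2/2\le e^x$.

**Lemma 5.** Let $N$ be a sum of independent Bernoulli variables with mean $\mu$. Let $a\ge1$ be an integer and let $\varepsilon\in(0,1)$.

1. If $0<\theta<1$ and $\mu\le\theta a$, then $\mathbb P(N\ge a)\le e^{-a\varphi(\theta)}$. If $\theta>1$ and $\mu=\theta a$, then $\mathbb P(N\le a)\le e^{-a\varphi(\theta)}$.
2. If $\mu\le(1-\varepsilon)a$, then $\mathbb E(N-a)_+\le\mu\min\{\frac1{4\varepsilon a},\,e^{-a\varepsilon^2/2}\}$.
3. If $\mu=(1+\varepsilon)a$, then $\mathbb E(a-N)_+\le a\min\{\frac1{2\varepsilon a},\,e^{-a\varepsilon^2/4}\}$.

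*Proof.* In both cases of part 1, Markov's inequality bounds the probability by

$$\theta^a\,\mathbb E\theta^{-N}\le\theta^ae^{\mu(1/\theta-1)}\le e^{-a\varphi(\theta)}.$$

For the polynomial bounds in parts 2 and 3, use $x_+\le(x+d)^2/(4d)$ with $d=|a-\mu|\ge\varepsilon a$. Each expectation is then at most $\operatorname{Var}(N)/(4d)\le\mu/(4\varepsilon a)$.

For the exponential bound in part 2, write $N=\sum_b I_b$. Then

$$\mathbb E(N-a)_+\le\mathbb E\big[N\mathbf 1\{N\ge a+1\}\big]=\sum_b\mathbb P(I_b=1)\,\mathbb P(N-I_b\ge a)\le\mu\,\mathbb P(N\ge a).$$

In part 3, $\mathbb E(a-N)_+\le a\,\mathbb P(N\le a)$. Apply part 1 and (3) to both. ∎

**Lemma 6.** Let $Q\ge1$ be an integer, let $0\le\delta\le1/4$, and let $B\sim\mathrm{Bin}(2Q,\frac12+\delta)$. Then

$$\mathbb P\big(B\le Q-\tfrac12\sqrt Q\big)\ge\frac{e^{-16Q\delta^2}}{576}.$$

*Proof.* Let $E$ be this event, and let $\mathbb P_\delta$ be the law of the $2Q$ trials. Under $\mathbb P_0$, the variable $Z=Q-B$ is symmetric, with $\mathbb EZ^2=Q/2$ and $\mathbb EZ^4\le3(Q/2)^2$. The Paley–Zygmund inequality gives $\mathbb P_0(Z^2\ge Q/4)\ge1/12$, so $\mathbb P_0(E)\ge1/24$. By Cauchy–Schwarz,

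$$\mathbb P_0(E)^2\le\mathbb P_\delta(E)\,\mathbb E_0\Big[\frac{d\mathbb P_0}{d\mathbb P_\delta}\Big]=\mathbb P_\delta(E)\,(1-4\delta^2)^{-2Q}\le\mathbb P_\delta(E)\,e^{16Q\delta^2}.\qquad∎$$

## Appendix B. Proofs of Main Theorems for Every Agent

### B.1 Proof of Theorem 1

Removing one agent lowers each $N_j(c)$ by zero or one. We apply Lemma 4 to the market with or without that agent.

Let $\theta=1-\sqrt{2z}$. We may assume $\theta>0$. By Lemma 2, $N_j(\theta t)$ has mean at most $\theta q_j$. By Lemma 5 and (3), $\mathbb P(N_j(\theta t)\ge q_j)\le e^{-qz}$. If none of these $m$ events occurs, Lemma 4 gives $T\ge\theta t$ and $T^{-i}\ge\theta t$.

Now let $\theta=1+\sqrt{2z}+z$ and $c=\min\{\theta t,1\}$. For each $j$ with $c_j<1$, the mean of $N_j(c)$ is $\theta q_j$, so $\mathbb P(N_j(c)\le q_j)\le e^{-qz}$. If none of these events occurs, each of these counts is at least $q_j$ even after one agent is removed. Lemma 4 gives $T\le c$ and $T^{-i}\le c$. ∎

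### B.2 Proof of Theorem 2

Fix an agent $i$ and any nonempty set $A$ of objects. Put $Y=\max_{j\in A}T_j^{-i}/\max_{j\in A}t_j$. Let $W\ge0$ be a random variable with $\mathbb P(W>z)=\min\{1,me^{-qz}\}$, so that $\mathbb EW=\lambda$.

By Theorem 1, $1-Y$ is stochastically dominated by $\sqrt{2W}$, and $Y-1$ is stochastically dominated by $\sqrt{2W}+W$. Jensen's inequality gives

$$1-\sqrt{2\lambda}\le\mathbb EY\le1+\sqrt{2\lambda}+\lambda. \tag{4}$$

For a prefix $A$ of the list of $i$, Lemma 1 gives $\mathbb EY=\mathsf{RP}_i(A)/\mathsf{PS}_i(A)$. ∎

### B.3 Proof of Theorem 3

For each object, create $2q$ agents who list only that object. Add one agent who lists all objects, and let $A$ be her whole list. Under PS every object is exhausted by time $1/2$, so her probability of $A$ is at most $1/2$.

By Lemma 1, her probability of $A$ under RP is $\mathbb EV$, where $V=\max_jV_j$. Here the $V_j$ are independent, and each is the $q$-th smallest of $2q$ uniform variables.

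Put $\delta=\min\{1/4,\sqrt{\ln m/(32q)}\}$. By Lemma 6,

$$\mathbb P(V_j>\tfrac12+\delta)=\mathbb P\big(\mathrm{Bin}(2q,\tfrac12+\delta)<q\big)\ge\frac{1}{576\sqrt m}.$$

Hence $\mathbb P(V>\frac12+\delta)\ge\frac12$ once $m$ exceeds an absolute constant.

For the lower tail, Hoeffding's inequality gives $\mathbb P(V_1\le\frac12-x)\le e^{-4qx^2}$, so $\mathbb E(\frac12-V_1)_+\le q^{-1/2}$. Also $\mathbb P(V_j\le\frac12)=\mathbb P(\mathrm{Bin}(2q,\frac12)\ge q)\le\frac34$. By independence, $\mathbb E(\frac12-V)_+\le(3/4)^{m-1}q^{-1/2}$.

For $m\ge8$ we have $\delta\ge1/(4\sqrt q)$. So for all $m$ above an absolute constant,

$$\mathbb EV-\tfrac12\ge\frac\delta2-\frac{(3/4)^{m-1}}{\sqrt q}\ge\frac\delta4.\qquad∎$$

## Appendix C. Proofs of Main Theorems for the Average Agent

### C.1 Proof of Theorem 4

Fix $\varepsilon\in(0,1)$. Put $c^-=(1-\varepsilon)t$ and $c^+=\min\{(1+\varepsilon)t,1\}$, and define

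$$O^-=\sum_j\big(N_j(c^-)-q_j\big)_+,\qquad O^+=\sum_{j:\,c_j^+<1}\big(q_j-N_j(c^+)\big)_+ .$$

For each agent, fix a prefix $A_i$ that attains $\Delta_i$. Let $\tau_i=\max_{j\in A_i}t_j$ and $M_i=\max_{j\in A_i}T_j^{-i}$. By Lemma 1, $\Delta_i=|\mathbb EM_i-\tau_i|$, and $M_i$ is independent of $U_i$.

**Step 1. Early cutoffs.** Apply Lemma 3 with $(c,c')=(c^-,T)$. If $T_j<c_j^-$, then $N_j(T)=q_j$ by (2). So the right side is at most $O^-$.

If $U_i\le(1-\varepsilon)\tau_i$, then $j=\chi_i(U_i,c^-)$ lies in $A_i$. By Lemma 1, the $i$-th term on the left equals $(U_i-T_j^{-i})_+$, which is at least $(U_i-M_i)_+$. Integrating first over $U_i$ gives

$$\frac12\sum_i\mathbb E\big((1-\varepsilon)\tau_i-M_i\big)_+^2\le\mathbb EO^-. \tag{5}$$

**Step 2. Late cutoffs.** Apply Lemma 3 with $(c,c')=(T,c^+)$. If $c_j^+<T_j$, then $c_j^+<1$. Since $N_j(T)\le q_j$, the right side is at most $O^+$.

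If $U_i<M_i$, then $i$ receives some $j\in A_i$ under RP, and $c_j^+\le(1+\varepsilon)\tau_i$. So the $i$-th term on the left is at least $(U_i-(1+\varepsilon)\tau_i)_+$. Integrating first over $U_i$ gives

$$\frac12\sum_i\mathbb E\big(M_i-(1+\varepsilon)\tau_i\big)_+^2\le\mathbb EO^+. \tag{6}$$

**Step 3. Putting together.** At most one of the two positive parts in (5) and (6) is nonzero for a given agent. Moreover, $|M_i-\tau_i|$ is at most $\varepsilon$ plus their sum. By Cauchy–Schwarz,

$$\bar\Delta\le\varepsilon+\sqrt{2\,\mathbb E(O^-+O^+)/n}.$$

Every object in the sum $O^+$ has $q_j=y_j$. Lemmas 2 and 5, together with (1), therefore give

$$\mathbb E(O^-+O^+)\le\sum_jy_j\min\Big\{\frac3{4\varepsilon q_j},\,2e^{-q\varepsilon^2/4}\Big\}\le n\min\Big\{\frac{3\rho}{4\varepsilon},\,2e^{-q\varepsilon^2/4}\Big\}.$$

Hence

$$\bar\Delta\le\varepsilon+\min\Big\{\sqrt{3\rho/(2\varepsilon)},\ 2e^{-q\varepsilon^2/8}\Big\}.$$

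Take $\varepsilon=\rho^{1/3}$ for the first bound and $\varepsilon=2\sqrt{\ln q/q}$ for the second. If the chosen $\varepsilon$ is at least $1$, or if $q=1$ in the second bound, the claim follows from $\bar\Delta\le1$. If $\rho=0$, all lists are empty and $\bar\Delta=0$. ∎

### C.2 Proof of Theorem 5

**Proposition 1.** Let $k\ge4$ be even, let $Q\ge1$ be an integer, and put

$$\sigma=\mathbb E\Big(Q-\mathrm{Bin}\big(2Q,\tfrac12+\tfrac1{4k}\big)\Big)_+ .$$

If $\sigma\ge Q/k^2$, then there are arbitrarily large markets with all quotas at least $Q$, with $m/n\le1/(\sigma k^2)$, and with $\bar\Delta\ge1/(65k)$.

*Proof.* Set

$$\delta=\frac1{4k},\qquad \eta=\frac1{4k^3},\qquad w=\frac1{2k^2},\qquad R=\frac{k^2}2 .$$

Then $\eta k^2=\delta$, $\;2k\eta=w$, and $Rw=1/4$. Keep $k$ and $Q$ fixed, and let $h\to\infty$ through multiples of $2k^2$.

**Step 1. The market.** There are $P=\lceil h/(2\sigma)\rceil$ *pool objects*, each with quota $Q$. Each pool object has $2Q$ agents who list only that object.

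There are also $k^2$ *cohorts* of $h$ agents, indexed by $g\in\{-k,\dots,k^2-k-1\}$. Call cohort $g$ *flexible* if $|2g|<k$. There are fewer than $k$ flexible cohorts. The agents of cohort $g$ list, in this order:

1. a *start object*, listed only by this cohort, with quota $h/2$;
2. all pool objects in any fixed order, if the cohort is flexible;
3. objects $o_{g,1},\dots,o_{g,R}$.

If $0<|r-2g|<k$, then $o_{g,r}=o_{r-g,r}$. This object is shared by cohorts $g$ and $r-g$, both of which exist, and has quota $2hw$. Otherwise $o_{g,r}$ is listed only by cohort $g$ and has quota $hw$.

Let $A_{g,0}$ be the prefix formed by items 1 and 2, and let $A_{g,r}$ be the prefix ending at $o_{g,r}$. Under PS, all start objects and pool objects run out at time $1/2$, and each $o_{g,r}$ runs out at time $1/2+rw$. So agents of cohort $g$ have

$$\mathsf{PS}_i(A_{g,r})=\tfrac12+rw. \tag{7}$$

Under RP, let $L_{g,r}=\max_{j\in A_{g,r}}T_j$. We prove by induction on $r=0,\dots,R$ that, for all cohorts $g$,

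$$L_{g,r}\ge\tfrac12+rw+\eta\big(k^2-r-(r-2g)^2\big)_+-o_p(1). \tag{8}$$

We repeatedly use the Glivenko–Cantelli theorem. Uniformly over intervals, the number of lottery numbers of a cohort in an interval is at most $h$ times its length, plus $o_p(h)$.

**Step 2. Creating the delay.** The cutoff of each start object tends to $1/2$ in probability. This proves (8) at $r=0$ for cohorts that are not flexible. For flexible cohorts, it suffices to show that some pool object has cutoff above $\frac12+\delta$, with probability tending to one.

Let $B_j$ count the agents of pool $j$ with lottery number at most $\frac12+\delta$. Suppose all pool objects run out by that time. Then flexible agents have taken at least $\sum_j(Q-B_j)_+$ copies by then. By the law of large numbers, this sum is $P\sigma+o_p(h)\ge h/2-o_p(h)$.

A flexible agent takes a pool object only after her start object is gone. So at most $kh\delta+o_p(h)=h/4+o_p(h)$ flexible agents can have done so by time $\frac12+\delta$. The two counts are incompatible with probability tending to one.

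**Step 3. Sharing an object averages delays.** Let $r\ge1$, and let $S$ be the set of one or two cohorts that list $o=o_{g,r}$. Its quota is $|S|hw$. Suppose that, for each $g'\in S$,

$$L_{g',r-1}\ge\tfrac12+(r-1)w+a_{g'}-o_p(1).$$

Here the $a_{g'}\le\delta$ are constants with mean $\bar a$, and we assume $a_{g'}\le\bar a+w$. We claim that

$$L_{g,r}\ge T_o\ge\tfrac12+rw+\bar a-o_p(1). \tag{9}$$

An agent of cohort $g'$ takes $o$ only if her lottery number exceeds $L_{g',r-1}$. Fix $\zeta\in(0,w)$. The number of agents who take $o$ by time $\frac12+rw+\bar a-\zeta<1$ is therefore at most

$$h\sum_{g'\in S}(w+\bar a-a_{g'}-\zeta)_++o_p(h).$$

The numbers $w+\bar a-a_{g'}$ are nonnegative and sum to $|S|w$, so one of them is at least $w$. The count is thus at most $|S|hw-h\zeta+o_p(h)$. This is below the quota with probability tending to one, which proves (9).

**Step 4. Moving the delay.** Assume (8) at $r-1$. Taking all $a_{g'}=0$ in (9) gives $L_{g,r}\ge\frac12+rw-o_p(1)$.

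Put $x=r-2g$. If $|x|\ge k$, the positive part in (8) is zero, and we are done. If $|x|<k$, the induction hypothesis allows

$$a_g=\eta\big(k^2-r+1-(x-1)^2\big),\qquad a_{r-g}=\eta\big(k^2-r+1-(x+1)^2\big).$$

When $x=0$, these refer to the same cohort and are equal. Their mean is $\bar a=\eta(k^2-r-x^2)$, and each differs from $\bar a$ by $2|x|\eta\le w$. So (9) applies. Together with the bound for $a_{g'}=0$, it gives (8) at $r$.

**Step 5. Counting.** For $1\le g\le k^2/4$, take $r=2g\le R$. The last deterministic term in (8) is then at least $\eta k^2/2=1/(8k)$. An agent $i$ of cohort $g$ receives an object in $A_{g,r}$ if and only if $U_i\le L_{g,r}$. Comparing with (7), her gap is at least $1/(8k)-o(1)$. This holds uniformly over these $k^2h/4$ agents.

Since $\sigma\ge Q/k^2$, we have

$$k^2h\le n=k^2h+2QP\le2k^2h+2Q.$$

Hence $\bar\Delta\ge1/(64k)-o(1)$. The number of objects other than pool objects does not depend on $h$, so $m/n\le1/(2\sigma k^2)+o(1)$. All quotas are at least $Q$ for large $h$. ∎

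*Proof of Theorem 5.* Lemma 6 with $\delta=1/(4k)$ gives

$$\sigma\ge\frac{\sqrt Q}{1152}\,e^{-Q/k^2}.$$

For part 1, let $Q=q$, and let $k$ be the smallest even integer with $k\ge2\sqrt{q/\ln q}$. Then $\sigma\ge q^{1/4}/1152$, while $Q/k^2\le(\ln q)/4$. So Proposition 1 applies for all $q$ above an absolute constant $q_0$. It gives $\bar\Delta\ge1/(65k)$, which is of order $\sqrt{\ln q/q}$.

For part 2, let $k$ be the smallest even integer with $k\ge(3200/\beta)^{1/3}$, and let $Q=k^2$. Then $\sigma\ge k/3200$. So Proposition 1 applies whenever $k\ge3200$, which holds for all $\beta$ below an absolute constant $\beta_0$. It gives $m/n\le3200/k^3\le\beta$ and $\bar\Delta\ge1/(65k)$, which is of order $\beta^{1/3}$.

For $q<q_0$ or $\beta>\beta_0$, use the markets built for $q_0$ or $\beta_0$ and decrease $c_1$. ∎

### C.3 Proof of Corollary 1

*Part 1.* For $s\in(0,1)$, let $J_s=\{j:t_j\le s\}$. Let $A_i(s)$ be the longest prefix of the list of $i$ that is contained in $J_s$.

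Under PS, agent $i$ consumes no object of $J_s$ outside $A_i(s)$, because the next object on her list lasts beyond time $s$. Also, PS exhausts every object of $J_s$. Therefore

$$\sum_iX_i(A_i(s))\le\sum_{j\in J_s}q_j=\sum_i\mathsf{PS}_i(A_i(s)).$$

Thus the functions $f_i(s)=X_i(A_i(s))-\mathsf{PS}_i(A_i(s))$ satisfy $\sum_if_i(s)\le0$. Since $X$ dominates RP, we also have $f_i(s)\ge-\Delta_i$.

Let $\gamma_i\ge0$ be the maximum of $X_i(A)-\mathsf{PS}_i(A)$ over prefixes $A$. Take a maximizer $A$ and put $\tau=\mathsf{PS}_i(A)$, so that $\tau+\gamma_i\le1$. For $s\in(\tau,\tau+\gamma_i)$, Lemma 1 gives $A\subseteq A_i(s)$ and $\mathsf{PS}_i(A_i(s))\le s$. Hence $f_i(s)\ge\tau+\gamma_i-s$ on this interval, and

$$\int_0^1f_i(s)\,ds\ge\frac{\gamma_i^2}2-\Delta_i .$$

Summing over agents gives $\frac1n\sum_i\gamma_i^2\le2\bar\Delta$. The gain of agent $i$ over RP is at most $\gamma_i+\Delta_i$, so Cauchy–Schwarz proves the claim.

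*Part 2.* Agent $i'$ receives an object in $A$ only if $U_{i'}<\max_{j\in A}T_j^{-i'}$. Inequality (4) holds for arbitrary sets of objects, so

$$\mathsf{RP}_{i'}(A)\le(1+\sqrt{2\lambda}+\lambda)\max_{j\in A}t_j=(1+\sqrt{2\lambda}+\lambda)\,\mathsf{PS}_i(A).$$

The lower bound in Theorem 2 completes the proof. ∎
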